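\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{lmodern}

\title[Depth filtration]{The depth filtration of multiple zeta values in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\per}{\operatorname{per}}
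\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\begin{abstract}
We treat the analogue of the Broadhurst--Kreimer problem for Thakur's multiple zeta values.
The dimensions in all weights and depths are expressed through the cokernel of an Artin--Schreier operator,
which we then estimate by a Frobenius descent for power sums.
This yields
(1) the asymptotic dimension in every fixed depth when $q\geqslant 3$,
(2) the non-rationality of the generating series, already in depth two,
(3) the unboundedness of the depth of Carlitz polylogarithm values.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
The real {\it multiple zeta value}
$$
\zeta(n_1,\dots,n_r)=\sum_{0<i_1<\cdots<i_r}\frac1{i_1^{n_1}\cdots i_r^{n_r}}\qquad(n_r>1)
$$
comes with two integers, its weight $n_1+\cdots+n_r$ and its depth $r$.
Zagier's conjecture predicts the dimension of the span of these numbers in each weight.
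Broadhurst and Kreimer \cite{BK} refined it by predicting that the generating series of the dimensions, graded by weight ($X$) and depth ($Y$), is
$$
\frac{1+\frac{X^2}{1-X^2}Y}{1-\frac{X^3}{1-X^2}Y+\mathbb S\,Y^2-\mathbb S\,Y^4},
\qquad \mathbb S=\frac{X^{12}}{(1-X^4)(1-X^6)}.
$$
The series $\mathbb S$ counts cusp forms for $\mathrm{SL}_2(\Z)$, which give relations among double zeta values (cf.~\cite{GKZ}).

Over $K=\F_q(\theta)$ the corresponding numbers are Thakur's multiple zeta values \cite{T04}
$$
\zeta_A(n_1,\dots,n_r)=\sum_{0\leqslant i_1<\cdots<i_r}S_{i_1}(n_1)\cdots S_{i_r}(n_r)
$$
(the notation is collected in \S\ref{sec:prep}, and the indices are ordered as in \cite{F}).
Let $\cZ_w$ be their $K$-span in weight $w$, let $\cZ_w^{\leqslant r}$ be the span of those of depth at most $r$, and put
$$
d(w,r)=\dim_K\cZ_w^{\leqslant r}/\cZ_w^{\leqslant r-1}.
$$
Todd's formula \cite{To} for $\dim_K\cZ_w$ is now a theorem, by Ngo Dac \cite{N}, Chang--Chen--Mishiba \cite{CCM} and Im--Kim--Le--Ngo Dac--Pham \cite{IKLNP}.
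The $\F_q$-linear relations \cite{HHLL} and the algebra structure \cite{L} have also been determined.
Much less is known about the depth.
Chang \cite{C16} reduced the dimension in depth two to the rank of a family of points on the $w$-th tensor power of the Carlitz module and gave an algorithm for this rank. He also suggested a connection with Drinfeld cusp forms.
In higher depth Chen and Harada \cite{CH} obtained a lower bound which is linear in $w$.

In this paper we prove a formula of Broadhurst--Kreimer type and estimate its terms.
The place of cusp forms is taken by values of the Carlitz polylogarithm $\Li_w(x)=\sum_{i\geqslant0}x^{q^i}/L_i^w$. Put
$$
\cP_w=\Bigl\langle \Li_w(\theta^{qj})\Bigm| 0\leqslant j<\tfrac{w}{q-1}\Bigr\rangle_K,\qquad
\EE=\sum_{n>0,\ (q-1)\mid n}X^n,\qquad \OO=\sum_{n>0,\ (q-1)\nmid n}X^n .
$$

\begin{mainthm}
{\rm (1).} For $w\geqslant1$ the space $\cP_w$ is contained in $\cZ_w$ and has dimension $\lceil w/q\rceil$.
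For $k\geqslant2$ let $\rho_k(w)$ be the dimension of its depth-graded piece of depth $k$, and put $\PP_k=\sum_w\rho_k(w)X^w$. Then
\begin{equation}\label{eq:BK}
\sum_{w,r\geqslant0}d(w,r)X^wY^r=\frac{1+\EE\, Y}{1-\OO\, Y-\sum_{k\geqslant2}\PP_k\,Y^k}.
\end{equation}

{\rm (2).} There are explicit constants $0<\eta\leqslant\gamma<1$, depending only on the characteristic, such that
$w^{\eta-\varepsilon}\ll\rho_2(w)\ll w^\gamma$ for every $\varepsilon>0$.

{\rm (3).} For each $k\geqslant 2$ there is $\delta_k>0$ with $\rho_2(w)+\cdots+\rho_k(w)\ll w^{1-\delta_k}$.
For all large $k$ this sum is $\gg w^{1-2^{1-k}}$.
\end{mainthm}

In characteristic two $\eta=0.694\ldots$ and $\gamma=0.772\ldots$; we do not determine the exact order of $\rho_2(w)$.
It follows that for fixed $r\geqslant2$
$$
d(w,r)=\Bigl(\frac{q-2}{q-1}\Bigr)^{r-1}\frac{w^{r-1}}{(r-1)!}+O(w^{r-2+\gamma}),
$$
and that \eqref{eq:BK}, in contrast with the classical prediction, is not a rational function.

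Our starting point is the Artin--Schreier operator $\wp(f)=f-f^{(1)}$.
Furusho \cite{F} used its surjectivity on the Tate algebra as a replacement for integration.
We restrict it to a ring of polynomials, where it has a cokernel, and show that this cokernel controls the depth.

Part (1) is proved in \S\ref{sec:depth}. Its only transcendental input is the formula for $\dim_K\cZ_w$.
In \S\ref{sec:descent} we show that the polynomial interpolating $S_i(n)$ descends along Frobenius a number of times governed by the digit sum of $n-1$, and we deduce (2) and (3).
The consequences are drawn in \S\ref{sec:appl}.

\section{The generating series of the depth filtration}\label{sec:depth}
Notation and known results are gathered in \S\ref{sec:prep}.
The Artin--Schreier operator and its cokernel are introduced in \S\ref{sec:AS},
and \eqref{eq:BK} is derived in \S\ref{sec:basis} from a basis adapted to the depth.

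\subsection{Preparation}\label{sec:prep}
We use the following symbols.
\begin{itemize}
\item $q=p^\nu$ with $p$ prime, $A=\F_q[\theta]$, $K=\F_q(\theta)$, and $K_\infty=\F_q((1/\theta))$ with its absolute value $|\cdot|$
\item $L_i=\prod_{k=1}^i(\theta-\theta^{q^k})$, \ $D_i=\prod_{k=0}^{i-1}(\theta^{q^i}-\theta^{q^k})$, \ $\lambda=L_1=\theta-\theta^q$
\item $S_i(n)$: the sum of $a^{-n}$ over the monic $a\in A$ of degree $i$
\item $S_{<i}(n)=\sum_{j<i}S_j(n)$
\item $e_i(x)=x\prod(1-x/a)$, the product being over the nonzero $a\in A$ of degree $<i$
\item $\cZ_0=K$, placed in depth $0$
\item $s(n)$: the sum of the digits of $n\geqslant0$ in base $p$
\item $s_c(n)$ for $c\in\Z/\nu\Z$: the sum of the digits of $n$ at the places $p^e$ with $e\equiv c \bmod\nu$
\item $[v^n]f$: the coefficient of $v^n$ in $f$
\item $\ll$: an inequality for large $w$, up to a constant factor independent of $w$
\end{itemize}

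By Carlitz \cite{Ca} (see also \cite{T04}),
\begin{equation}\label{eq:Carlitz}
e_i(x)=\sum_{k=0}^i\frac{L_i}{D_kL_{i-k}^{q^k}}\,x^{q^k},\qquad e_i(\theta^i)=L_i .
\end{equation}
The roots of $L_i-e_i(x)$ are thus the monic polynomials of degree $i$, and logarithmic differentiation gives
\begin{equation}\label{eq:gen}
\sum_{n\geqslant1}S_i(n)x^{n-1}=\frac1{L_i-e_i(x)},\qquad
1+\sum_{j>0,\ (q-1)\mid j}S_{<i}(j)x^j=\frac{x}{e_i(x)} .
\end{equation}
Note that $\zeta_A(n)\ne0$, since $|\zeta_A(n)-1|<1$. We shall use the following result.

\begin{thm}[\cite{CCM,IKLNP}]\label{thm:Todd}
$\displaystyle\sum_{w\geqslant0}(\dim_K\cZ_w)X^w=\frac{1-X^q}{1-X-X^2-\cdots-X^q}$.
\end{thm}

\subsection{The Artin--Schreier operator}\label{sec:AS}
Let $u,z$ be variables and put $\tau=\lambda+z$. Let $\sigma$ be the $K$-algebra endomorphism of $K(u,z)$ given by
$$
\sigma(u)=u/\tau,\qquad\sigma(z)=\tau^q,
$$
and put $\Delta=\sigma-1$.
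An element $f=u^wF(z)$ with $F\in K(z)$ is called homogeneous of {\it weight} $w$, and $\ord f$ denotes the order of $F$ at $z=0$.
Whenever it is defined, $f(i)$ denotes the value of $f$ at
$$
u=1/L_i,\qquad z=(\theta-\theta^{q^i})^q\qquad(i\geqslant0).
$$
We have $(\sigma f)(i)=f(i+1)$, and an element of given weight is determined by its values.

\begin{rem}
In the notation of \cite{F}, the substitution $\theta\mapsto t$, $u\mapsto\Omega$, $z\mapsto t^q-\theta^q$ turns $\sigma$ into the Frobenius twisting and $\Delta$ into $-\wp$.
\end{rem}

Put $Z=u^{q-1}z$ and consider the graded rings
$$
B=K[Z,uZ]\ \subset\ R=K[u,Z]
$$
and the ideal $R^+=uR$. A subscript $w$ denotes the part of weight $w$.
The monomials $u^wz^k$ form a basis of $R^+_w$ for $0\leqslant k<\frac w{q-1}$, and a basis of $B_w$ for $\frac wq\leqslant k\leqslant\frac w{q-1}$.

\begin{lem}\label{lem:AS}
Let $w>0$ and $f\in B_w$.

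{\rm (1).} We have $\Delta f\in R_w^+$ and $f(i)=\sum_{j<i}(\Delta f)(j)$. In particular $\Delta$ is injective on $B_w$.

{\rm (2).} For $g\in R^+$ we have $g(i)\to0$ in $K_\infty$. The limit $f(\infty)=\lim f(i)$ lies in $K\zeta_A(q-1)^{w/(q-1)}$ if $(q-1)\mid w$, and is $0$ otherwise.
\end{lem}

\begin{proof}
We have $\sigma Z=Z+\lambda u^{q-1}$ and $\sigma(uZ)=u^q$. Hence $\sigma$ maps $B$ to $R$ and is the identity modulo $u$.
Since $Z(0)=0$ we have $f(0)=0$, and (1) follows.
For (2), note that $u(i)\to0$ and $Z(i)=\lambda\sum_{j<i}L_j^{1-q}$. The latter tends to $\lambda\zeta_A(q-1)$, because $S_j(n)=L_j^{-n}$ for $n\leqslant q$ by \eqref{eq:gen}.
\end{proof}

\begin{defn}
For $w>0$ we put $V_w=R_w^+/\Delta B_w$.
\end{defn}

Counting monomials, we see that $\dim V_w$ is $\lceil w/q\rceil-1$ if $(q-1)\mid w$ and $\lceil w/q\rceil$ otherwise.

The elements $G_n$ below are a normalization of the Anderson--Thakur polynomials \cite{AT}, and (2) is a form of the product formula of Thakur \cite{T10} and Chen \cite{Ch}.

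\begin{lem}\label{lem:GE}
{\rm (1).} There are $G_n\in R_n^+$ for $n\geqslant1$, and $E_j\in B_j$ for positive multiples $j$ of $q-1$, with $G_n(i)=S_i(n)$ and $E_j(i)=S_{<i}(j)$. They satisfy $\ord G_n=0$ and $\Delta E_j=G_j$.

{\rm (2).} $G_aG_b$ is a linear combination of the elements $G_{a+b-j}E_j$, where $E_0=1$.

{\rm (3).} If $(q-1)\nmid n$, then $G_n\notin\Delta B_n$.
\end{lem}

\begin{proof}
(1). Put
$$
\alpha_k=\frac{u^{q^k-1}}{D_k}\prod_{l=1}^k\bigl(\theta^{q^k}-(\theta^q-z)^{q^{l-1}}\bigr),\qquad e(x)=\sum_{k\geqslant0}\alpha_kx^{q^k}.
$$
By \eqref{eq:Carlitz} the value of $e(x)$ at $i$ is $e_i(x)$.
For $k\geqslant1$ the product has degree $\frac{q^k-1}{q-1}$ in $z$ and its last factor is $z^{q^{k-1}}$. Hence $\alpha_k\in B$.
In view of \eqref{eq:gen} we define $G_n$ and $E_j$ by
$$
g(x):=\frac u{1-ue(x)}=\sum_nG_nx^{n-1},\qquad\frac x{e(x)}=\sum_jE_jx^j .
$$
The last two assertions follow from $S_0(n)=1$ and $S_{<i+1}(j)-S_{<i}(j)=S_i(j)$.

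(2). As $e$ is additive, $g(x)-g(x')=e(x-x')g(x)g(x')$. Now compare coefficients in
$$
g(x)g(x')=\frac{g(x)-g(x')}{x-x'}\cdot\frac{x-x'}{e(x-x')}.
$$

(3). Otherwise Lemma \ref{lem:AS} would give $\zeta_A(n)=0$.
\end{proof}

\subsection{A basis adapted to the depth}\label{sec:basis}
The construction takes three steps.

\subsubsection{Algebraic step}
We define increasing sequences of graded subspaces $F_k\subset R^+$ and $M_k\subset B$ by $F_0=0$, $M_0=K$ and
$$
F_k=\sum_{n\geqslant1}G_nM_{k-1},\qquad M_k=\{f\in B\mid\Delta f\in F_k\}\qquad(k\geqslant1).
$$
By Lemmas \ref{lem:AS} and \ref{lem:GE}, $M_1$ is spanned by the $E_j$. So the weight $w$ part $F_{2,w}$ of $F_2$ is spanned by the products $G_{w-j}E_j$.

\begin{lem}\label{lem:mult}
We have $F_kM_l\subset F_{k+l}$, \ $F_kF_l\subset F_{k+l}$ and $M_kM_l\subset M_{k+l}$. Moreover $\bigcup_kF_k=R^+$.
\end{lem}

\begin{proof}
We use induction on $k+l$, and may assume $k,l\geqslant1$.
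The first inclusion follows from $M_{k-1}M_l\subset M_{k+l-1}$.
By Lemma \ref{lem:GE}.(2) we have $F_kF_l\subset\sum_nG_nM_1M_{k-1}M_{l-1}$, which gives the second.
The third follows from the first two and $\Delta(ff')=f\Delta f'+f'\Delta f+\Delta f\,\Delta f'$.
Finally $u=G_1\in F_1$ and $Z=\lambda E_{q-1}\in M_1$, so $u^aZ^b\in F_{a+b}$ for $a\geqslant1$.
\end{proof}

\begin{defn}
Let $V_w^{\leqslant k}$ be the image of $F_{k,w}$ in $V_w$. We put $\rho_k(w)=\dim V_w^{\leqslant k}/V_w^{\leqslant k-1}$ and $\PP_k=\sum_{w>0}\rho_k(w)X^w$.
\end{defn}

This agrees with the definition in the introduction, by Corollary \ref{cor:P} below.
Lemma \ref{lem:GE} gives $\PP_1=\OO$, and so
\begin{equation}\label{eq:sum}
\sum_{k\geqslant2}\rho_k(w)=\lceil w/q\rceil-1 .
\end{equation}
Choose sets $\cB_k\subset F_k$ of homogeneous elements which represent bases of the spaces $V_w^{\leqslant k}/V_w^{\leqslant k-1}$, with $\cB_1=\{G_n\mid(q-1)\nmid n\}$.

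\subsubsection{Summation step}
For $g_1,\dots,g_r\in R^+$ put
$$
I(g_1,\dots,g_r)=\sum_{0\leqslant i_1<\cdots<i_r}g_1(i_1)\cdots g_r(i_r)\in K_\infty ,
$$
which means $1$ when $r=0$. The series converges by Lemma \ref{lem:AS}, and $I(G_{n_1},\dots,G_{n_r})=\zeta_A(n_1,\dots,n_r)$.
For $f\in B_w$ with $w>0$, telescoping gives $I(\Delta f)=f(\infty)$ and
\begin{equation}\label{eq:parts}
\begin{aligned}
I(\Delta f,g',\dots)&=I(fg',\dots),\\
I(\dots,g,\Delta f,g',\dots)&=I(\dots,g,fg',\dots)-I(\dots,g\,\sigma f,g',\dots),\\
I(\dots,g,\Delta f)&=f(\infty)I(\dots,g)-I(\dots,g\,\sigma f).
\end{aligned}
\end{equation}
Telescoping of this kind also underlies the binary relations of \cite{To,N}.

\begin{defn}
A {\it standard element} is an expression
$$
\zeta_A(q-1)^mI(g_1,\dots,g_r)\qquad(m,r\geqslant0,\ g_a\in\cB_{k_a}).
$$
Its {\it weight} is $m(q-1)$ plus the weights of the $g_a$. Its {\it depth} is $\min(m,1)+\sum_ak_a$, and its {\it length} is $\min(m,1)+r$.
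\end{defn}

\begin{lem}\label{lem:span}
{\rm (1).} Let $g_a\in F_{k_a}$ $(1\leqslant a\leqslant r)$ be homogeneous of total weight $w$. Then $I(g_1,\dots,g_r)$ is a linear combination of standard elements of weight $w$, depth $\leqslant\sum k_a$ and length $\leqslant r$.

{\rm (2).} A standard element of weight $w$ and depth $k$ lies in $\cZ_w^{\leqslant k}$.
\end{lem}

\begin{proof}
(1). We use induction on $r$. Each $g_a$ is a combination of elements of $\cB_1\cup\cdots\cup\cB_{k_a}$ and of one element $\Delta f_a$, and necessarily $f_a\in M_{k_a}$.
Expand multilinearly. A term containing no $\Delta f_a$ is standard. To any other term apply \eqref{eq:parts} once.
By Lemma \ref{lem:mult}, multiplication by $f_a$ or by $\sigma f_a=f_a+\Delta f_a$ maps $F_l$ to $F_{l+k_a}$.
Multiplication by $f_a(\infty)$ raises the depth and the length of a standard element by at most $1\leqslant k_a$.
So the induction hypothesis applies.

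(2). Let $\cT_{k,w}$ be the $K$-span of the sequences
$$
i\mapsto\sum_{0\leqslant i_1<\cdots<i_r<i}S_{i_1}(n_1)\cdots S_{i_r}(n_r)\qquad(r\leqslant k,\ n_1+\cdots+n_r=w).
$$
We have $\cT_{k,w}\cT_{l,w'}\subset\cT_{k+l,w+w'}$. This is Thakur's shuffle theorem \cite{T10}; it also follows from the induction of Lemma \ref{lem:mult}, applied to sequences.
Induction on $k$ with Lemma \ref{lem:AS}.(1) shows that an element of $M_{k,w}$ gives a sequence in $\cT_{k,w}$.
Hence, for $g\in F_{k,w}$ and $T\in\cT_{l,w'}$, the sequence $i\mapsto\sum_{j<i}T(j)g(j)$ lies in $\cT_{k+l,w+w'}$.
Iterating and passing to the limit proves the claim when $m=0$.
For $m>0$ use the shuffle theorem once more: $\zeta_A(m(q-1))=E_{m(q-1)}(\infty)$ is a nonzero multiple of $\zeta_A(q-1)^m$.
\end{proof}

\subsubsection{Counting step}

\begin{thm}\label{thm:BK}
The standard elements of weight $w$ and depth $\leqslant k$ form a basis of $\cZ_w^{\leqslant k}$. Consequently \eqref{eq:BK} holds.
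\end{thm}

\begin{proof}
They span $\cZ_w^{\leqslant k}$ by Lemma \ref{lem:span}. The right hand side of \eqref{eq:BK} counts the standard elements by weight and depth.
Since $\Delta$ is injective in positive weight, $1-\sum_{w>0}(\dim V_w)X^w$ is the difference of the Hilbert series of $B$ and $R^+$, namely
$$
\frac1{1-X^{q-1}}\Bigl(\frac1{1-X^q}-\frac X{1-X}\Bigr).
$$
So at $Y=1$ the right hand side of \eqref{eq:BK} equals
$$
\Bigl(\frac1{1-X^q}-\frac X{1-X}\Bigr)^{-1}=\frac{1-X^q}{1-X-\cdots-X^q}.
$$
By Theorem \ref{thm:Todd} there are exactly $\dim\cZ_w$ standard elements of weight $w$. As they span $\cZ_w$, they are linearly independent.
\end{proof}

\begin{cor}\label{cor:P}
For $w,k\geqslant1$ we have $\cP_w\subset\cZ_w$, $\dim\cP_w=\lceil w/q\rceil$ and
$$
\dim(\cP_w\cap\cZ_w^{\leqslant k})=1+\rho_2(w)+\cdots+\rho_k(w).
$$
\end{cor}

\begin{proof}
Since $I(u^w(\theta^q-z)^j)=\Li_w(\theta^{qj})$, we have $\cP_w=I(R_w^+)$.
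This is the span of the standard elements of weight $w$ and length one. Exactly one of them has depth one.
Apply Theorem \ref{thm:BK} and \eqref{eq:sum}.
\end{proof}

\begin{rem}\label{rem:small}
Thus $d(w,r)$ is computed, for all $r$, by linear algebra on polynomials of degree at most $w$. This extends the effective criterion of \cite{C16} to all depths. The classes of $G_{w-j}E_j$ play the role of the special points used there.

For $j<q^2-1$ we have $E_j=(-\alpha_1)^{j/(q-1)}$. So for $w<q^2$ the elements $G_{w-j}E_j$ have distinct orders and span $R_w^+$.
In these weights \eqref{eq:BK} therefore agrees with the rational function
$$
\frac{1+\EE\,Y}{1-\OO\,Y-\frac{X^{q+1}}{(1-X)(1-X^q)}Y^2}.
$$
The next section shows that this pattern does not persist.
\end{rem}

\section{Frobenius descent of power sums}\label{sec:descent}
The descent theorem is proved in \S\ref{sec:desc} and gives the upper bounds in \S\ref{sec:upper}.
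In \S\ref{sec:order} we compute $\ord E_j$ for a large family of $j$, and the lower bounds follow in \S\ref{sec:lower}.

\subsection{The descent theorem}\label{sec:desc}
Put $u_N=\sigma^N(u)$. Then
\begin{equation}\label{eq:uN}
u_N=u\prod_{l=0}^{N-1}\sigma^l(\tau)^{-1},\qquad\sigma^l(\tau)=\theta-\theta^{q^l}+\tau^{q^l}\in K[z^{q^l}],
\end{equation}
and $\sigma^l(\tau)$ does not vanish at $z=0$.

\begin{defn}
For an integer $\kappa\geqslant0$ choose $N$ with $q^N\geqslant p^\kappa$, and put
$$
C_\kappa=\bigoplus_{w\in\Z}u_N^w\,K(z^{p^\kappa}).
$$
For $\kappa<0$ put $C_\kappa=C_0$.
\end{defn}

By \eqref{eq:uN} the graded ring $C_\kappa$ does not depend on $N$. It has the following properties.
\begin{itemize}
\item $R\subset C_0$, \ $C_{\kappa+1}\subset C_\kappa$, and $\sigma C_\kappa\subset C_{\kappa+\nu}$.
\item $u_i^{\pm p^k}\in C_{k+\nu i}$ for $i,k\geqslant0$.
\item For $\kappa\geqslant0$, the order of a nonzero homogeneous element of $C_\kappa$ is divisible by $p^\kappa$.
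\end{itemize}

We consider the two additive power series
$$
\Lambda(v)=\sum_{k\geqslant0}\frac{v^{q^k}}{u_kL_k},\qquad b(v)=\sum_{k\geqslant0}v^{q^k}.
$$
The second is the series $\mathfrak{Li}_0$ of \cite{F}, which solves $b-b^q=v$. The first interpolates the classical inverse series of Carlitz's polynomials.

\begin{lem}\label{lem:CT}
We have $G_n=[v^0]\,\Lambda^{-n}(b+b^2+\cdots+b^{q-1})$ and $\sigma E_j=[v^0]\,\Lambda^{-j}$.
\end{lem}

\begin{proof}
Put $b_i=e_i(x)/L_i$ and $v_i=b_i-b_i^q$. Comparing roots and linear terms, we find
$v_i=e_{i+1}(x)/L_i=(\theta-\theta^{q^{i+1}})b_{i+1}$.
We claim that
$$
x=\sum_{k\geqslant0}\frac{L_{i+k}}{L_k}v_i^{q^k}\quad\text{in }K[[x]].
$$
This is clear for $i=0$, where $v_0=x-x^q$. The sum does not depend on $i$, because
$$
\sum_k\frac{L_{i+1+k}}{L_k}\bigl(b_{i+1}^{q^k}-b_{i+1}^{q^{k+1}}\bigr)
=\sum_k\frac{L_{i+k}}{L_k}\bigl(\theta^{q^k}-\theta^{q^{i+1+k}}\bigr)b_{i+1}^{q^k}
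=\sum_k\frac{L_{i+k}}{L_k}v_i^{q^k}.
$$
Thus, in the local parameter $v=v_i$, we have $b_i=b(v)$, and $x$ is the value of $\Lambda(v)$ at $i$.
As $dv=dx/L_i$, the formulas \eqref{eq:gen} give
$$
S_i(n)=\Res\frac{x^{-n}\,dv}{1-b}=\Res\, x^{-n}(b+\cdots+b^{q-1})\frac{dv}v,\qquad
S_{<i+1}(j)=\Res\, x^{-j}\frac{dv}v .
$$
In each asserted identity both sides have the same weight and the same values, so they are equal.
\end{proof}

For $n\geqslant1$ we put
$$
\kappa(n)=\Bigl\lceil\frac{s(n-1)+1}{p-1}\Bigr\rceil-\nu .
$$

\begin{thm}\label{thm:descent}
We have $G_n\in C_{\kappa(n)}$. If $(q-1)\mid n$, then also $E_n\in C_{\kappa(n)}$.
\end{thm}

\begin{proof}
Let $0\leqslant l\leqslant q-1$ and let $Q=p^M>n$ be large. Since $\Lambda^Q=u^{-Q}v^Q(1+O(v^Q))$, we have
$$
[v^0]\,\Lambda^{-n}b^l=u^Q\,[v^Q]\,\Lambda^{Q-n}b^l,
$$
and $u^Q\in C_M$. Expanding the exponents in base $p$, we write $\Lambda^{Q-n}b^l$ as a product of
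$$
N=s(Q-n)+s(l)=(p-1)M-s(n-1)+s(l)
$$
series of the form $\Lambda^{p^k}$ or $b^{p^k}$.
Each of them involves only monomials $v^{p^e}$, and the coefficient of $v^{p^e}$ lies in $C_e$.

Consider a term contributing to $v^Q$, and let $p^e$ be the smallest of its $N$ exponents. The term lies in $C_e$.
The other $N-1$ exponents are powers of $p$ with sum $p^M-p^e$. So $N-1\geqslant s(p^M-p^e)=(p-1)(M-e)$, that is,
$$
(p-1)e\geqslant s(n-1)+1-s(l).
$$
Since $s(l)\leqslant(p-1)\nu$, we get $e\geqslant\kappa(n)$.
By Lemma \ref{lem:CT}, $G_n$ lies in $C_{\kappa(n)}$, and so does $E_n=\sigma E_n-G_n$ when $(q-1)\mid n$.
\end{proof}

\begin{rem}
Counting digits in products of additive polynomials is the classical way to show that power sums with positive exponents vanish (cf.~\cite{T04}).
The closest statement to Theorem \ref{thm:descent} that we know is the formula of Pellarin and Perkins \cite{PP} for twisted harmonic sums, in which the Frobenius twist that occurs is governed by the number of variables divided by $q-1$.
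\end{rem}

\subsection{Upper bounds}\label{sec:upper}
Put $\phi(x)=1+x+\cdots+x^{p-1}$, and let $x_0\in(0,1)$ be the solution of $x_0^{p-1}\phi(x_0)=1$. The exponents in the main theorem are
$$
\eta=(p-1)\log_p\frac1{x_0},\qquad\gamma=1-\max_{0<x<1}\frac{\log(p/\phi(x))}{\log(p\,x^{1-p})}.
$$
Clearly $\eta>0$ and $0<\gamma<1$. The inequality $\eta\leqslant\gamma$ follows from Theorems \ref{thm:upper} and \ref{thm:lower}.

\begin{lem}\label{lem:count}
{\rm (1).} If $U\subset u^wK(z)$ is a $K(z^{p^\kappa})$-subspace of dimension $D$, then $\dim_K(U\cap R_w)\leqslant D(w/p^\kappa+1)$.

{\rm (2).} For $0<x<1$ and $\beta>0$,
$$
\#\{1\leqslant n\leqslant w\mid\kappa(n)<\beta\log_pw\}\ll w^{\log_p\phi(x)+\beta\log_px^{1-p}} .
$$
In particular, given $\varepsilon>0$, this number is $\ll w^\varepsilon$ for all small $\beta$.
\end{lem}

\begin{proof}
(1). Elements whose orders are pairwise incongruent modulo $p^\kappa$ are independent over $K(z^{p^\kappa})$. So the orders occurring in $U$ lie in at most $D$ classes.
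The dimension of $U\cap R_w$ is the number of orders occurring in it, and these lie in $[0,w]$.

(2). The integers counted satisfy $s(n-1)<T:=(p-1)(\beta\log_pw+\nu)$. Their number is at most
$x^{-T}\sum_{0\leqslant n<w}x^{s(n)}\leqslant x^{-T}\phi(x)^{1+\log_pw}$.
For the last assertion choose first $x$ and then $\beta$ small.
\end{proof}

\begin{thm}\label{thm:upper}
{\rm (1).} $\dim F_{2,w}\ll w^\gamma$. Hence $\rho_2(w)\ll w^\gamma$.

{\rm (2).} For every $k\geqslant2$ there is $\delta_k>0$ with $\dim F_{k,w}\ll w^{1-\delta_k}$. Hence the same bound holds for $\rho_2(w)+\cdots+\rho_k(w)$.
\end{thm}

\begin{proof}
(1). Take $x$ attaining the maximum in the definition of $\gamma$, and put $\beta=1-\gamma$ and $\kappa=\lfloor\beta\log_pw\rfloor$.
The exponent in Lemma \ref{lem:count}.(2) is then $\gamma$.
By Theorem \ref{thm:descent}, all but $O(w^\gamma)$ of the generators $G_{w-j}E_j$ lie in $C_\kappa$.
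The weight $w$ part of $C_\kappa$ is a line over $K(z^{p^\kappa})$. By Lemma \ref{lem:count}.(1) these generators span a space of dimension at most $w/p^\kappa+1\ll w^\gamma$.

(2). Put $m=\lfloor\log_pw\rfloor$. Let $T_k$ be the $C_m$-module generated by the products
\begin{equation}\label{eq:prod}
\sigma^{i_1}(G_{n_1})\cdots\sigma^{i_r}(G_{n_r})\qquad(0\leqslant r\leqslant k,\ 0\leqslant i_a\leqslant km,\ 1\leqslant n_a\leqslant w).
\end{equation}
For $f\in B$ we have
$$
f=\sigma^mf-\sum_{0\leqslant i<m}\sigma^i(\Delta f),\qquad\sigma^mf\in C_m .
$$
Since $\sigma C_m\subset C_m$, induction on $k$ shows that the parts of weight $\leqslant w$ of $F_k$ and $M_k$ lie in $T_k$.

By Lemma \ref{lem:count}.(2) we can successively choose constants $1=\beta_{k+1}>\beta_k>\cdots>\beta_0>0$ such that, with $\kappa_l=\lfloor\beta_lm\rfloor$,
$$
\#\{n\leqslant w\mid\kappa(n)<\kappa_l\}\ll w^{\beta_{l+1}/(2k)}\qquad(0\leqslant l\leqslant k).
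$$
Given a product \eqref{eq:prod}, one of the $k+1$ intervals $[\kappa_l,\kappa_{l+1})$ contains none of the $\kappa(n_a)$.
For this $l$, Theorem \ref{thm:descent} writes the product as an element of $C_{\kappa_{l+1}}$ times a product \eqref{eq:prod} in which all $\kappa(n_a)<\kappa_l$.
There are $O(m^kw^{\beta_{l+1}/2})$ products of the latter kind.

As $C_m\subset C_{\kappa_{l+1}}$, it follows that $F_{k,w}\subset U_0+\cdots+U_k$, where $U_l\subset u^wK(z)$ is a vector space of dimension $O(m^kw^{\beta_{l+1}/2})$ over $K(z^{p^{\kappa_{l+1}}})$.
Over the common subfield $K(z^{p^m})$ the dimension of $U_l$ is
$$
\ll m^kw^{\beta_{l+1}/2}\,p^{m-\kappa_{l+1}}\ll m^kw^{1-\beta_{l+1}/2}.
$$
Lemma \ref{lem:count}.(1) with $\kappa=m$ now gives $\dim F_{k,w}\ll m^kw^{1-\beta_1/2}$.
\end{proof}

\subsection{Orders of vanishing}\label{sec:order}
We first show that certain Cauchy permanents do not vanish in characteristic $p$.

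\begin{lem}\label{lem:per}
Let $k_1,\dots,k_N$ and $l_1,\dots,l_N$ be nonnegative integers with $k_a<l_b$ for all $a,b$. Suppose that no value occurs more than $p-1$ times in either list. Then
$$
\per\Bigl(\frac1{\theta^{p^{k_a}}-\theta^{p^{l_b}}}\Bigr)_{1\leqslant a,b\leqslant N}\ne0 .
$$
\end{lem}

\begin{proof}
Put $t_a=\theta^{p^{k_a}}$ and $\xi_b=\theta^{-p^{l_b}}$, and order both lists by decreasing absolute value. Then $|t_a\xi_b|<1$.
Up to a nonzero factor the permanent is
$$
\per\Bigl(\frac1{1-t_a\xi_b}\Bigr)=\sum_{\mu_1\geqslant\cdots\geqslant\mu_N\geqslant0}c_\mu\,m_\mu(t)\,m_\mu(\xi).
$$
Here $m_\mu$ is the monomial symmetric polynomial and $c_\mu$ is the order of the stabilizer of $\mu$ in the symmetric group.
We have $p\nmid c_\mu$ exactly when no entry of $\mu$ occurs more than $p-1$ times.
This holds for $\mu^0_a=\lfloor\frac{N-a}{p-1}\rfloor$, and it forces $\mu_a\geqslant\mu_a^0$ for all $a$.
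Since $|m_\mu(t)m_\mu(\xi)|\leqslant\prod_a|t_a\xi_a|^{\mu_a}$, every term with $\mu\ne\mu^0$ is strictly smaller than $\prod_a|t_a\xi_a|^{\mu^0_a}$.

Distinct $t_a$ have distinct absolute values. So the largest monomials of $m_{\mu^0}(t)$ are those obtained from $\prod t_a^{\mu^0_a}$ by permuting the exponents within the blocks of equal $t_a$.
They all have the same value. Their number is prime to $p$, as each block has fewer than $p$ elements.
The same applies to $\xi$. Hence the term with $\mu=\mu^0$ has absolute value $\prod_a|t_a\xi_a|^{\mu^0_a}$, and the sum is nonzero.
\end{proof}

\begin{defn}
Let $h\geqslant1$. An integer $n>0$ is {\it $h$-admissible} if $q^h\mid n$ and $s_c(n)\leqslant(p-1)h$ for all $c$.
For such $n$ we fix an integer $n^*$, depending only on $h$ and the $s_c(n)$, with $0<n^*<q^h$ and $s_c(n^*)=s_c(n)$ for all $c$.
\end{defn}

Since $n\equiv\sum_{c=0}^{\nu-1}p^cs_c(n)\bmod(q-1)$, the difference $n-n^*$ is a positive multiple of $q-1$.

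\begin{prop}\label{prop:order}
If $n$ is $h$-admissible, then $E_{n-n^*}\in C_{\nu(h-1)}$ and $\ord E_{n-n^*}=n/q$.
\end{prop}

\begin{proof}
Put $j=n-n^*$. For $0\leqslant m'<q^h$ we have
\begin{equation}\label{eq:digits}
s(n-1-m')=s(n-q^h)+s(q^h-1-m')\geqslant s(n)-1+(p-1)\nu h-s(m').
\end{equation}
Taking $m'=n^*$ gives $\kappa(j)\geqslant\nu(h-1)$, so the first claim follows from Theorem \ref{thm:descent}.

If $E_j=u^jF(z)$, then $\sigma E_j=u^j\tau^{-j}F(\tau^q)$. So it remains to show that $\sigma E_j$ has order exactly $n^*$ at $\tau=0$.
By \eqref{eq:uN} we can write $u\Lambda=v+\tau H$, where $H\in K[\tau][[v]]$ is additive in $v$ and
$$
H_0:=H|_{\tau=0}=\sum_{i\geqslant1}\frac{v^{q^i}}{\theta-\theta^{q^i}}.
$$
Lemma \ref{lem:CT} gives
$$
\sigma E_j=u^j\sum_{m\geqslant0}\binom{-j}m\tau^m\,[v^{j+m}]H^m .
$$

Let $0\leqslant m<n^*$ and put $m'=n^*-1-m$. The addition $m+m'+1=n^*<q^h$ has at most $\nu h-1$ carries in base $p$, so
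$$
s(m)+s(m')+1\leqslant s(n)+(p-1)(\nu h-1).
$$
As $j+m=n-1-m'$, the inequality \eqref{eq:digits} yields $s(j+m)>s(m)$.
But $H^m$ is a product of $s(m)$ additive series, so its exponents have digit sum at most $s(m)$. Thus the terms with $m<n^*$ vanish.

Since $-j\equiv n^*\bmod q^h$, Lucas' theorem gives $\binom{-j}{n^*}=1$ in $\F_p$. We are left to show that $[v^n]H_0^{n^*}\neq0$.
Write $n^*=\sum_{a=1}^Np^{k_a}$ and $n=\sum_{b=1}^Np^{l_b}$ with $N=s(n)=s(n^*)$. Then $k_a<\nu h\leqslant l_b$, and
$$
H_0^{n^*}=\prod_{a=1}^N\ \sum_{l>k_a,\ l\equiv k_a\bmod\nu}\frac{v^{p^l}}{\theta^{p^{k_a}}-\theta^{p^l}}.
$$
A list of $N$ powers of $p$ with sum $n$ is a rearrangement of the $p^{l_b}$.
So $[v^n]H_0^{n^*}$, multiplied by the factorials of the digits of $n$, is the permanent of the matrix with entries $(\theta^{p^{k_a}}-\theta^{p^{l_b}})^{-1}$ for $k_a\equiv l_b\bmod\nu$ and $0$ otherwise.
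This matrix splits into square blocks, because $s_c(n)=s_c(n^*)$. Each block has nonzero permanent by Lemma \ref{lem:per}.
\end{proof}

\subsection{Lower bounds}\label{sec:lower}
The descent also provides a test for independence modulo $\Delta B_w$.

\begin{lem}\label{lem:indep}
Let $h\geqslant1$. Suppose that $g_1,\dots,g_N\in R_w^+\cap C_{\nu(h-1)}$ have distinct orders, all smaller than $w/q$ and none divisible by $q^h$. Then their classes in $V_w$ are linearly independent.
\end{lem}

\begin{proof}
Suppose that a nontrivial combination $g$ equals $\Delta f$ with $f\in B_w$.
The relation $f=\sigma f-g$ shows that $f\in C_{\nu i}$ implies $f\in C_{\nu(i+1)}$ for $0\leqslant i<h-1$. Hence $f\in C_{\nu(h-1)}$ and $\sigma f\in C_{\nu h}$.
On the other hand $\ord f\geqslant w/q>\ord g$. So $\sigma f=f+g$ has the same order as $g$, which is not divisible by $q^h$. This is a contradiction.
\end{proof}

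We must also control the digits of the index of the factor $G_a$.
Give a digit $d\in\{0,\dots,p-1\}$ the probability $x_0^d/\phi(x_0)$, and let $\mu$ be the mean digit.

\begin{lem}\label{lem:random}
There is $\varepsilon_0>0$ with the following property. Let $M$ be even, and let $n'\in[0,q^M)$ have $\nu M$ independent random digits in base $p$. Then, uniformly in $w'\in\Z$,
$$
s\bigl((w'-n')\bmod q^M\bigr)\geqslant(\mu+\varepsilon_0)\nu M
$$
with probability tending to $1$ as $M\to\infty$.
\end{lem}

\begin{proof}
Group the digits in blocks of two. A block $y\in[0,p^2)$ of $n'$ has probability $P(y)=x_0^{s(y)}/\phi(x_0)^2$.
Once the lower blocks are given, the corresponding block of $w'-n'$ is $\pi(y)=(c-y)\bmod p^2$ for some fixed $c$. As $\pi$ is an involution,
$$
\sum_yP(y)s(\pi y)-2\mu=\frac12\sum_y\bigl(P(y)-P(\pi y)\bigr)\bigl(s(\pi y)-s(y)\bigr).
$$
Every term on the right is nonnegative, and one is positive: take $y=0$ if $p^2\nmid c$, and $y=1$ otherwise.
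So the conditional mean of the digit sum of each block is at least $2(\mu+2\varepsilon_0)$, for some $\varepsilon_0>0$ depending only on $p$.
The deviations from the conditional means are bounded and uncorrelated, so Chebyshev's inequality gives the claim.
\end{proof}

\begin{thm}\label{thm:lower}
{\rm (1).} $\rho_2(w)\gg w^{\eta-\varepsilon}$ for every $\varepsilon>0$.

{\rm (2).} $\rho_2(w)+\cdots+\rho_k(w)\gg w^{1-2^{1-k}}$ for every sufficiently large $k$.
\end{thm}

\begin{proof}
Since $\rho_1(w)\leqslant1$, it suffices to bound $\dim V_w^{\leqslant k}$ from below. Let $q^m\leqslant w<q^{m+1}$.

(1). Fix $0<\varepsilon<\varepsilon_0$. For even $M$ put $h=\lceil\frac{(\mu+\varepsilon)M}{p-1}\rceil+1$, and take the largest $M$ with $h+M+1\leqslant m$. Then
$$
(p-1+\mu+\varepsilon)M=(p-1)m+O(1).
$$
Choose $n'$ at random as in Lemma \ref{lem:random} and put $n=q^h(1+qn')<w$.
With probability tending to $1$ we have $|s_c(n')-\mu M|\leqslant\varepsilon M$ for all $c$, and then $n$ is $h$-admissible.

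Put $a=w-n+n^*$. We have $\lfloor(a-1)/q^{h+1}\rfloor=w'-n'$ with $w'=\lfloor(w-1-q^h+n^*)/q^{h+1}\rfloor$.
As $0<n^*<q^h$, the integer $w'$ is one of two numbers which do not depend on $n'$.
Apply Lemma \ref{lem:random} to both. With probability tending to $1$ we get $s(a-1)\geqslant(p-1)\nu h$, and so $\kappa(a)\geqslant\nu(h-1)$.

Call $n'$ good if all these conditions hold. For good $n'$, Theorem \ref{thm:descent} and Proposition \ref{prop:order} show that $G_aE_{n-n^*}$ lies in $F_{2,w}\cap C_{\nu(h-1)}$ and has order $q^{h-1}(1+qn')<w/q$.
By Lemma \ref{lem:indep}, $\dim V_w^{\leqslant2}$ is at least the number of good $n'$.
Since $\phi(x_0)^{-1}=x_0^{p-1}$, a single good $n'$ has probability
$$
x_0^{s(n')+(p-1)\nu M}\leqslant x_0^{(p-1+\mu-\varepsilon)\nu M}\ll x_0^{(p-1-2\varepsilon)\nu m}\ll w^{-\eta(1-\frac{2\varepsilon}{p-1})}.
$$
Their total probability tends to $1$, and $\varepsilon$ is arbitrarily small. The claim follows.

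(2). Put $h=\lceil2^{1-k}m\rceil$. There are $\gg w^{1-2^{1-k}}$ positive integers $n<q^m$ divisible by $q^h$ and not by $q^{h+1}$.
Write such an $n$ as $n_0+\cdots+n_{k-2}$, where $n_l$ consists of the digits of $n$ in base $q$ at the places in $[2^lh,2^{l+1}h)$.
Each nonzero $n_l$ is $2^lh$-admissible. With the sum and the product taken over the nonzero $n_l$, put
$$
a=w-n+\sum_ln_l^*,\qquad g_n=G_a\prod_lE_{n_l-n_l^*}\in F_{k,w}.
$$
By Proposition \ref{prop:order} we have $\ord g_n=n/q$, and $g_n\in C_{\nu(h-1)}$ unless $\kappa(a)<\nu(h-1)$.
For large $k$ there are only $O(w^{1/4})$ such $a$, by Lemma \ref{lem:count}.(2).
The sum $\sum n_l^*$ takes $O(m^{\nu k})$ values, so only $O(m^{\nu k}w^{1/4})$ integers $n$ are excluded.
Apply Lemma \ref{lem:indep} to the remaining $g_n$.
\end{proof}

Together with Theorem \ref{thm:BK}, Corollary \ref{cor:P} and Theorem \ref{thm:upper}, this proves the theorem of the introduction.

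\section{Applications}\label{sec:appl}
We combine \eqref{eq:BK} with the estimates just obtained.
The dimension in fixed depth is treated in \S\ref{sec:fixed}, the nature of the generating series in \S\ref{sec:irr}, and the depth of polylogarithm values in \S\ref{sec:poly}.

\subsection{Dimension in fixed depth}\label{sec:fixed}
Let $J(w,r)$ be the set of indices $(n_1,\dots,n_r)$ of weight $w$ in which none of $n_1,\dots,n_{r-1}$ is divisible by $q-1$. For $r\geqslant1$,
$$
\#J(w,r)=[X^w](\EE+\OO)\OO^{r-1}=\Bigl(\frac{q-2}{q-1}\Bigr)^{r-1}\frac{w^{r-1}}{(r-1)!}+O(w^{r-2}).
$$

\begin{thm}\label{thm:fixed}
Fix $r\geqslant2$.

{\rm (1).} The values $\zeta_A(n_1,\dots,n_r)$ with $(n_1,\dots,n_r)\in J(w,r)$ are linearly independent modulo $\cZ_w^{\leqslant r-1}$.

{\rm (2).} $d(w,r)-\#J(w,r)\ll w^{r-2+\gamma}$.

{\rm (3).} If $q\geqslant3$ or $r\leqslant3$, then $d(w,r)-\#J(w,r)\gg w^{r-2+\eta-\varepsilon}$ for every $\varepsilon>0$.
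\end{thm}

\begin{proof}
(1). We work modulo the span of the standard elements of length $<r$, which contains $\cZ_w^{\leqslant r-1}$.
If $(q-1)\nmid n_r$, the value is itself a standard element.
Otherwise $G_{n_r}=\Delta E_{n_r}$, and by \eqref{eq:parts} and Lemma \ref{lem:span}.(1) the value is congruent to $\zeta_A(n_r)\zeta_A(n_1,\dots,n_{r-1})$.
We thus obtain nonzero multiples of distinct standard elements of length $r$, and Theorem \ref{thm:BK} applies.

(2). By \eqref{eq:BK} the difference is the coefficient of $X^w$ in a finite sum of products.
Each product consists of $a$ factors $\EE$ or $\OO$ and of $\PP_{k_1},\dots,\PP_{k_c}$, where $c\geqslant1$, $k_i\geqslant2$ and $a+\sum k_i=r$.
Put $\gamma_2=\gamma$ and $\gamma_k=1$ for $k\geqslant3$, so that $\rho_k(w)\ll w^{\gamma_k}$.
The product contributes $O(w^{a-1+\sum(1+\gamma_{k_i})})$. Since $1+\gamma_k\leqslant k-(1-\gamma)$ for all $k\geqslant2$, the exponent is at most $r-2+\gamma$.

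(3). For $r=2$ the difference is $\rho_2(w)$. For $r\geqslant3$ it is at least
$$
[X^w](\EE+\OO)\OO^{r-3}\PP_2=\sum_{w'<w}\rho_2(w')\,\#J(w-w',r-2).
$$
Keep the terms with $w/3\leqslant w'\leqslant2w/3$ and use Theorem \ref{thm:lower}.(1).
\end{proof}

For $q\geqslant3$ the dimension therefore has order $w^{r-1}$, and the family in (1) accounts for all but a vanishing proportion of it. The case $r=2$ of (1) is due to Chang \cite{C16}.

\subsection{Non-rationality}\label{sec:irr}

\begin{thm}
Let $r\geqslant2$, and suppose that $q\geqslant3$ or $r\leqslant3$. Then $\sum_wd(w,r)X^w$ has the unit circle as a natural boundary.
In particular, for every $q$ the series \eqref{eq:BK} is not a rational function.
\end{thm}

\begin{proof}
The series has integer coefficients and radius of convergence $1$. By the P\'olya--Carlson theorem it is either rational or has the unit circle as a natural boundary.
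Suppose that it is rational. Then so is the generating series of $d(w,r)-\#J(w,r)$.
By the theorems of Fatou and Kronecker, the poles of a rational series with integer coefficients of polynomial growth are roots of unity.
So $d(w,r)-\#J(w,r)$ is a quasi-polynomial for large $w$.
This contradicts Theorem \ref{thm:fixed}, which places its growth strictly between $w^{r-2}$ and $w^{r-1}$.
The last assertion follows by taking the coefficient of $Y^2$.
\end{proof}

\begin{rem}
In depth two \eqref{eq:BK} reads
$$
\dim\cZ_w^{\leqslant2}=w-\Bigl\lfloor\frac{w-1}{q-1}\Bigr\rfloor+\rho_2(w).
$$
The space studied in \cite{C16} has the $w$-th power of the Carlitz period in place of $\zeta_A(w)$, which changes the dimension by at most one.
So the rank computed by Chang's algorithm tends to infinity and is $o(w)$.
The dimensions of spaces of Drinfeld cusp forms for $\mathrm{GL}_2(A)$ are eventually quasi-polynomial in the weight. They therefore cannot give a dimension formula of the classical kind.
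\end{rem}

\subsection{Depth of Carlitz polylogarithms}\label{sec:poly}
Anderson and Thakur \cite{AT} expressed $\zeta_A(w)$ through values of $\Li_w$.
In the opposite direction, every element of $\cP_w$ is a combination of multiple zeta values, but no bounded depth suffices.

\begin{thm}
Fix $k\geqslant2$. The subspace $\cP_w\cap\cZ_w^{\leqslant k}$ has dimension $O(w^{1-\delta_k})$.
For every large $w$, some $\Li_w(\theta^{qj})$ with $0\leqslant j<\frac w{q-1}$ lies in $\cZ_w$ but not in $\cZ_w^{\leqslant k}$.
In particular infinitely many of the series $\PP_k$ in \eqref{eq:BK} are nonzero.
\end{thm}

\begin{proof}
This follows from Corollary \ref{cor:P} and Theorem \ref{thm:upper}.(2), since $\dim\cP_w=\lceil w/q\rceil$.
\end{proof}

\begin{rem}
We have shown that every limit point of $\log\rho_2(w)/\log w$ lies in $[\eta,\gamma]$. We do not know whether this quotient converges.
\end{rem}

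\end{document}
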